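\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,enumerate,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vmin}{\underline{v}}
\newcommand{\vmax}{\overline{v}}

\begin{document}
\title[Perfect Sampling of Every Stable GJN]{Perfect Sampling of Every Stable Generalized Jackson Network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a perfect sampling algorithm for generalized Jackson networks whose only condition on the network is stability. Interarrival and service times need only have finite means. They may have atoms or bounded support, and the network need never empty. The number of random variables used has a finite $p$-th moment exactly when the service times have a finite $(p+1)$-th moment, and it has an exponential moment exactly when they do. No algorithm with the same access to the input distributions works under weaker moment conditions.
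\end{abstract}
\maketitle

\section{Introduction}

We show that the steady state of every stable generalized Jackson network (GJN) can be sampled without bias, and we determine which moments of the cost can be made finite.

A GJN has $d$ single-server FIFO stations with unlimited buffers. Station $i$ is fed from outside by a renewal process of rate $\lambda_i\ge0$, and its service times are i.i.d.\ with mean $1/\mu_i\in(0,\infty)$. A customer who completes service at $i$ moves to $j$ with probability $Q_{ij}$ and exits with probability $Q_{i0}=1-\sum_{j=1}^dQ_{ij}$. All these ingredients are independent, $\lambda\neq0$, and $Q^n\to0$. The vector of flows is $\phi=(I-Q^T)^{-1}\lambda$, and the network is called \emph{stable} if
\begin{equation}\label{eq:stable}
\phi_i<\mu_i\qquad\text{for all }i.
\end{equation}

For Markovian networks, perfect samplers are discussed in \cite{Busic}. The closest work to ours is that of Blanchet and Chen \cite{BC}, whose algorithm is, to our knowledge, the only one available for non-Markovian input and arbitrary topology. Besides \eqref{eq:stable}, they require
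\begin{enumerate}[a)]
\item interarrival times with unbounded support;
\item exponential moments for the interarrival and service times, uniformly over all conditional excess distributions;
\item samplers for the exponential tilts of these distributions;
\item continuous distributions.
\end{enumerate}
They prove that the number $N$ of random variables used has an exponential moment, and they conjecture that the uniformity in b) is unnecessary.

We remove a), b) and d) entirely. We weaken c) to samplers for the size-biased distributions, together with a bound on one of their quantiles. For our algorithm and every $p>0$, we have $EN^p<\infty$ if and only if the service times have $p+1$ moments. Likewise, $N$ has an exponential moment if and only if the service times do (Theorem \ref{thm:main}). Nothing beyond a finite mean is ever asked of the interarrival times. In particular, finite service variances give a finite expected cost, and the conclusion conjectured in \cite{BC} holds, although for a different algorithm. We also prove that no algorithm with the same inputs can improve the moment conditions, and that the quantile bound cannot be dropped (Theorem \ref{thm:lower}).

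Results in these directions were known for a single station. Blanchet and Wallwater \cite{BW} simulate a heavy-tailed single-server queue backwards in time. Their main theorem assumes a moment of order greater than one, and of order greater than two for finite expected cost. Multi-server queues can be sampled without waiting for them to empty, by squeezing them between two processes \cite{CK,BDP,BPS}. For general monotone-separable systems, Loynes' scheme gives lower bounds but no stopping rule unless a computable majorant is available; see the discussion in \cite{BOAM}.

There are two difficulties. First, coalescence is detected in \cite{BC} when a dominating network is empty, and without a) even the target network may never be empty. Two stations in tandem, with service times $0.9$ and interarrival times uniform on $[0.95,1.05]$, are an example. Second, the infinite past has to be controlled without a change of measure and without any rate in the law of large numbers.

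Our strategy for the first difficulty is to squeeze the stationary network between two copies of the GJN itself. Both start empty at time $-T$, and in one of them the servers open late. For the second, we bound the required delay by the maxima of random walks which go down by at most one unit at a time. The ladder structure of such a walk is explicit except for one unknown probability, and a Bernoulli factory supplies a coin with that probability.

Several ingredients are borrowed. The representation of the network in Section \ref{sec:tickets} and its monotonicity are due to Baccelli and Foss \cite{BF94}. The single-server majorant in Section \ref{sec:forward} comes from their saturation rule \cite{BF95}. Ergodicity under the load condition alone goes back to Foss \cite{Foss}, as does, to our knowledge, the idea of producing a renovating event by making the routing acyclic for a while. We claim no novelty for the existence of the steady state. That $p+1$ service moments give $p$ moments of the queue lengths is shown in \cite{CTK}. The slowed rates $\mu^0$ are taken from \cite{BC}. The ladder decomposition is the classical one behind the Pollaczek--Khinchine formula \cite{Asm}. Bernoulli factories arose in steady-state simulation \cite{AGT,KO}, and we use the one of Nacu and Peres \cite{NP}.

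Section \ref{sec:prelim} gives the setting and the assumptions, and Section \ref{sec:bounds} constructs the bounding systems. Section \ref{sec:main} contains the algorithm and the main results. Section \ref{sec:step2} implements the backward simulation, and Section \ref{sec:lower} proves the lower bounds. The remaining proofs are in the Appendix.

\section{Preliminaries on CFTP and GJNs}\label{sec:prelim}

\subsection{Coupling From The Past with Two Bounding Systems}

In coupling from the past (CFTP) \cite{PW} one fixes a stationary input on $(-\infty,0]$. Let $X^{(T)}$ be the state at time $0$ of the system started empty at time $-T$. Suppose that a finite computation produces $T$ and certifies that $X^{(T')}=X^{(T)}$ for all $T'\ge T$. Then $X^{(T)}$ has the limiting distribution of the system. In the dominated version \cite{KM}, a bound on the effect of the input before $-T$ is used to start an upper and a lower system at $-T$. The certificate is that these two coincide at time $0$. We follow this scheme.

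\subsection{Description of the GJN and Assumptions}

Let $J=\{j:\lambda_j>0\}$. We call the external arrivals to $j\in J$ \emph{stream $j$}. Let $U_j$, with law $F_j$, be an interarrival time of stream $j$, and let $\sigma_i$, with law $G_i$, be a service time at station $i$. These are arbitrary laws on $(0,\infty)$ with means $1/\lambda_j$ and $1/\mu_i$. Their size-biased versions are
\[
F_j^*(dx)=\lambda_jx\,F_j(dx),\qquad G_i^*(dx)=\mu_ix\,G_i(dx).
\]

Let $Y_i(t)$ be the number of customers at station $i$, and put $|Y|=\sum_iY_i$. The Markov state $X(t)$ consists of $Y(t)$, the elapsed and remaining service times at the busy stations, and the \emph{arrival clocks}, that is, the elapsed and remaining interarrival times of each stream. The stationary law of the $j$-th clock is that of $(VU^*,(1-V)U^*)$, where $U^*\sim F_j^*$ and $V$ is an independent uniform variable on $(0,1)$.

If several $F_j$ are arithmetic, the relative phases of the streams may be conserved. We therefore define the \emph{steady-state distribution} $\pi$ as the stationary distribution of $X$ under which the arrival clocks are independent. Theorem \ref{thm:main} includes its existence and uniqueness.

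We next fix some constants which depend only on $(\lambda,\mu,Q)$. Let $\mathbf e$ be the vector of ones and let $\mu^0=(I-Q^T)^{-1}(\lambda+\delta_0\mathbf e)$, with $\delta_0>0$ so small that $\mu^0\le\mu$. Since $\lambda+Q^T\mu^0<\mu^0$, we can choose $\eps\in(0,1/2]$ such that, for all $i$,
\begin{equation}\label{eq:eps}
(1+\eps)c_i\le(1-\eps)^2\mu_i^0,\qquad\text{where }c_i=(1+2\eps)\lambda_i+\sum_{j=1}^d(Q_{ji}+\eps)\mu_j^0 .
\end{equation}
Let $(v_{ji})=(I-Q)^{-1}$, so that $v_{ji}$ is the mean number of visits to $i$ of a route which starts at $j$. Put $\vmax=\max v_{ji}\geq1$ and $\vmin=1\wedge\min\{v_{ji}:v_{ji}>0\}$, and define
\begin{equation}\label{eq:const}
\kappa=\frac{d(6d+17)}{\eps\min_i\mu_i^0},\qquad
\gamma=\frac{\eps\,\vmin}{224(d+1)^2\,\vmax}.
\end{equation}

The simulator knows $(\lambda,\mu,Q)$, which satisfy \eqref{eq:stable}, and can draw uniform random numbers. The remaining assumptions describe its access to the distributions.

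\medskip\noindent\textbf{Assumptions:}
\begin{enumerate}[1.]
\item The simulator can draw independent samples from $F_j$, $F_j^*$, $G_i$ and $G_i^*$.
\item The simulator is given a number $K\ge1$ such that, for all $j\in J$ and all $i$,
\begin{equation}\label{eq:K}
E[\lambda_jU_j;\lambda_jU_j>K]<\gamma,\qquad E[\mu_i\sigma_i;\mu_i\sigma_i>K]<\gamma .
\end{equation}
\end{enumerate}

A number $K$ satisfying \eqref{eq:K} always exists. The size-biased samplers cannot be avoided: in steady state the interarrival and service intervals in progress are size-biased, so a sampler for $\pi$ provides them. Both assumptions hold in the setting of \cite{BC}. There, $K$ comes from Markov's inequality. A size-biased sample is obtained by drawing $x$ from the tilt with parameter $\theta>0$ and accepting it with probability $\theta xe^{1-\theta x}$.

As in \cite{BC}, the cost $N$ of an algorithm is the total number of random variables that it draws.

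\section{Construction of the Bounding Systems}\label{sec:bounds}

\subsection{Itineraries and Tickets}\label{sec:tickets}

An \emph{itinerary} is a finite route $i_1,\dots,i_n$ together with positive service times $s_1,\dots,s_n$. Its $l$-th visit issues the \emph{ticket} $(s_l,i_{l+1})$ to station $i_l$, where $i_{n+1}=0$. We say that this ticket \emph{points to} $i_{l+1}$. A \emph{customer} is an itinerary together with a time of arrival at $i_1$.

Let $\cC$ be a finite ordered list of customers. Go through the list in order, and through each itinerary in order, issuing the tickets. Station $i$ receives a sequence $(\sigma_i(k),r_i(k))$, $1\le k\le n_i$.

For $z\in[-\infty,\infty)$, let $\cN(\cC,z)$ be the following initially empty network. Its external arrivals are those of $\cC$, and its servers do no work before the \emph{opening time} $z$. The $k$-th service at station $i$ lasts $\sigma_i(k)$ and sends the customer served to $r_i(k)$, no matter whose itinerary issued that ticket. We write $\cN(\cC)=\cN(\cC,-\infty)$.

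In the random model, each arrival of stream $j$ carries an independent itinerary. Its route is a Markov chain with matrix $Q$ started at $j$, and given the route its service times are independent with laws $G_{i_l}$. We write $\cC(s,t]$ for the list of customers arriving in $(s,t]$, in chronological order, with ties broken by the index of the stream.

\begin{lem}[cf.\ \cite{BF94}]\label{lem:tickets}
In $\cN(\cC,z)$ no station ever lacks a ticket, and every ticket is used. Up to time $t$, the network $\cN(\cC(s,t])$ has the law of the GJN started empty at time $s$.
\end{lem}

\begin{proof}
The number $n_i$ equals the number of external arrivals at $i$ plus the number of tickets pointing to $i$. So station $i$ never receives more than $n_i$ arrivals.

Suppose that some ticket is never used. Take the first such ticket in order of issue, and say it is the $k$-th ticket of station $i$. Each of the first $k$ tickets of $i$ either begins an itinerary or directly follows a ticket pointing to $i$, and all those preceding tickets are used. Hence $i$ receives at least $k$ arrivals and uses its $k$-th ticket, a contradiction.

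For the last claim, start from the i.i.d.\ sequences of service times and routing decisions of the GJN. Let the customers traverse the network one after another, each step reading the first unread entry at the current station. Every entry read is fresh, so this produces independent itineraries with the right laws. The tickets that they issue are exactly the entries read, and by the first claim the network needs no others.
\end{proof}

It follows that appending to $\cC$ customers who arrive after time $t$ does not change the evolution up to $t$.

\subsection{The Prompt System and the Delayed System}

Let $D_i(k)=D_i^{\cC,z}(k)$ be the time at which the $k$-th ticket of $i$ is completed in $\cN(\cC,z)$. With $D_i(0)=-\infty$,
\begin{equation}\label{eq:rec}
D_i(k)=\max\{z,\,D_i(k-1),\,A_i(k)\}+\sigma_i(k).
\end{equation}
Here $A_i(k)$ is the $k$-th smallest element of the multiset formed by the external arrival times at $i$ and the numbers $D_j(l)$ with $r_j(l)=i$. The \emph{clearing time} $\tau(\cC,z)$ is the maximum of $z$ and all the $D_i(k)$, and $\tau(\cC)=\tau(\cC,-\infty)$.

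We call $\cN(\cC)$ the \emph{prompt} system and $\cN(\cC,z)$ the \emph{delayed} system. Suppose that $z$ and all arrival times are at most $t$. We say that the two systems \emph{agree at $t$} if $D_i(k)\vee t$ is the same in both for every ticket.

The numbers $D_i(k)\vee t$ determine the state at time $t$. Indeed, $Y_i(t)$ is the number of unfinished tickets of $i$ minus the number of unfinished tickets pointing to $i$, and if $Y_i(t)>0$ then the first unfinished ticket of $i$ is in service. Systems which agree at $t$ also have the same unfinished tickets. Hence they still agree at any $t'>t$ if customers arriving in $(t,t']$ are appended.

\subsection{Comparison Results and Domination}

For $0\le x\le n_i$, let $W_i(x)$ be the total service time on the \emph{last} $x$ tickets of station $i$. Let $R_{ij}(x)$ be the number of these tickets that point to $j$. For $H\ge1$, we say that $\cC$ is \emph{$H$-regular at $t$} if all its arrival times are at most $t$ and, for all $1\le i,j\le d$, $0\le x\le n_i$ and $s\ge0$,
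\begin{equation}\label{eq:reg}
\begin{gathered}
|\mu_iW_i(x)-x|\le\eps x+H,\qquad R_{ij}(x)\le(Q_{ij}+\eps)x+H,\\
\#\{\text{external arrivals at $i$ in }[t-s,t]\}\le(1+2\eps)\lambda_is+H.
\end{gathered}
\end{equation}
The following deterministic theorem is proved in the Appendix.

\begin{thm}\label{thm:comp}
\begin{enumerate}[i)]
\item The completion times $D^{\cC,z}$ are nondecreasing in $z$.
\item Let $\cC$ consist of $\cC'$ followed by $\cC''$, and let $z\ge\tau(\cC',z_0)$. Then $D^{\cC,z_0}\le z$ on the tickets of $\cC'$, and
\[
D^{\cC'',-\infty}\le D^{\cC,z_0}\le D^{\cC'',z}\qquad\text{on the tickets of }\cC''.
\]
In particular, if $\cN(\cC'')$ and $\cN(\cC'',z)$ agree at $t$, then at time $t$ the network $\cN(\cC,z_0)$ has the same state and the same unfinished tickets as they do.
\item If $\cC$ is $H$-regular at $t$, then $\tau(\cC)\le t+\kappa H$.
\end{enumerate}
\end{thm}

\section{The Algorithm and the Main Results}\label{sec:main}

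Take the streams to be independent and stationary.

\medskip\noindent\textbf{Main Procedure:}
\begin{enumerate}
\item Draw the arrival clocks at time $0$ independently from their stationary laws. Set $T\leftarrow1$.
\item Extend the input backwards in time, as described in Section \ref{sec:step2}. Obtain $\cC(-T,0]$ and a number $H(-T)$ such that $\cC(-T',-T]$ is $H(-T)$-regular at $-T$ for \emph{every} $T'\geq T$.
\item Set $z=-T+\kappa H(-T)$. If $z\le0$, run the prompt system $\cN(\cC(-T,0])$ and the delayed system $\cN(\cC(-T,0],z)$.
\item If $z\le0$ and the two systems agree at $0$, output their common state at time $0$ together with the arrival clocks, and stop.
\item Otherwise set $T\leftarrow2T$, keep everything generated so far, and return to Step 2.
\end{enumerate}

\begin{thm}\label{thm:main}
Consider any stable GJN, under Assumptions 1 and 2.
\begin{enumerate}[i)]
\item The Main Procedure stops almost surely, and the law $\pi$ of its output is stationary for $X$. Whenever the arrival clocks in $X(0)$ are independent and stationary, the law of $X(t)$ converges to $\pi$ in total variation. Thus $\pi$ is the unique steady-state distribution. If at most one $F_j$ is arithmetic, then $X$ has no other stationary distribution.
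\item For each $p>0$, we have $EN^p<\infty$ if and only if $E\sigma_i^{p+1}<\infty$ for all $i$ with $\phi_i>0$.
\item We have $Ee^{\delta N}<\infty$ for some $\delta>0$ if and only if $Ee^{\delta'\sigma_i}<\infty$ for some $\delta'>0$ and all $i$ with $\phi_i>0$.
\end{enumerate}
\end{thm}

To obtain the steady-state workloads as well, draw a fresh service time for each waiting customer. This takes at most $|Y|\le N$ further variables.

To state the optimality of these results, consider algorithms which receive $(\lambda,\mu,Q,K)$ and have access to the distributions only through the samplers of Assumption 1. Call such an algorithm \emph{exact} if it stops almost surely with output law $\pi$ for all distributions consistent with $(\lambda,\mu,Q,K)$. The Main Procedure is exact.

\begin{thm}\label{thm:lower}
\begin{enumerate}[i)]
\item Run any exact algorithm on any stable GJN whose interarrival times have an exponential moment. If $\phi_i>0$, there is $c>0$ such that, for all large integers $x$,
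\[
P(N>cx)\ge c\sum_{n\ge x}P(\sigma_i>n)-e^{-cx}.
\]
Hence $EN^p<\infty$ forces $E\sigma_i^{p+1}<\infty$, and an exponential moment of $N$ forces one of $\sigma_i$.
\item No algorithm which receives only $(\lambda,\mu,Q)$ and the samplers of Assumption 1 can sample $\pi$ for every stable GJN, even when $d=1$.
\end{enumerate}
\end{thm}

Part i) of Theorem \ref{thm:main} and the ``if'' statements are proved in the Appendix. The ``only if'' statements and Theorem \ref{thm:lower} are proved in Section \ref{sec:lower}. All these results concern a fixed network. We have not optimized the constants, and we do not claim a cost that is polynomial in $d$ or in the inverse distance to instability.

\section{Execution of Step 2: Backward Simulation of the Input}\label{sec:step2}

We first reduce \eqref{eq:reg} to the maxima of one random walk per stream. We then show how to sample a biased step of this walk, and finally how to sample the walk together with its future maxima. The streams are generated independently, so we fix $j\in J$ and mostly omit it from the notation. Put
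\[
L=\lceil K/\gamma^2\rceil,\qquad h=\eps\vmin L/4 .
\]

\subsection{Reduction to a Skip-Free Random Walk}

Encode each customer of stream $j$ as a \emph{word}. Its first letter, of type $0$, is the interarrival time $U$ which precedes the customer. The other letters are the customer's tickets $(\sigma,r)$ in order, and a ticket of station $i$ has type $i$. The words of the customers who arrive by time $0$ are i.i.d.\ and independent of the clock at $0$.

Group these words into \emph{blocks} $\omega_1,\omega_2,\dots$ of $L$ words each, where $\omega_1$ is the most recent block. Within a block the words are written chronologically. Let $\nu$ be the law of a block.

A \emph{score} is one of the following functions of a letter, extended by zero to letters of the other types:
\begin{align*}
&\text{type }0: && -(\lambda_jU-1)-\eps;\\
&\text{type }i\text{ with }v_{ji}>0: && \pm(\mu_i\sigma-1)-\eps,\qquad I(r=k)-Q_{ik}-\eps\quad(1\le k\le d).
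\end{align*}
There are at most $(d+1)^2$ scores. Define $\xi(\omega)$ as the least integer $\xi\ge0$ such that every score sums to
\begin{equation}\label{eq:xi}
\begin{aligned}
&\text{at most }h(\xi-1)\text{ over the whole block }\omega,\text{ and}\\
&\text{at most }h(\xi+1)\text{ over every run of consecutive letters of }\omega.
\end{aligned}
\end{equation}

\begin{lem}\label{lem:rho}
We have $\rho:=E\xi(\omega_1)\le1/2$.
\end{lem}

\begin{proof}
On letters of its own type, a score $f$ equals $\pm(g-Eg)-\eps$, where $g\ge0$, $Eg\le1$ and $E[g;g>K]\le\gamma$. Read $n$ independent words letter by letter. The type of each letter is determined by the earlier letters. So the partial sums of $g-Eg$, taken over the letters of the type of $f$, form a martingale. Let $M_f(n)$ be its largest absolute value.

The expected number of letters of this type is at most $\vmax n$. Split $g$ into $gI(g\le K)$, whose second moment is at most $K$, and $gI(g>K)$. Apply Doob's $L^2$ inequality to the first part and the triangle inequality to the second. This gives
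\begin{equation}\label{eq:doob}
EM_f(n)\le2\sqrt{K\vmax n}+2\gamma\vmax n .
\end{equation}

Now let $M=M_f(L)$, so that $EM\le4\gamma\vmax L$. Let $V$ be the number of letters of the type of $f$ in the block. Then $f$ sums to at most $M-\eps V$ over the block and to at most $2M$ over any run.

Let $\xi_f$ be the least nonnegative integer for which $f$ satisfies \eqref{eq:xi}. We always have $\xi_f\le2M/h+2$. If $M\le h/2$ and $V\ge EV/2$, then $\eps V\ge2h$ and so $\xi_f=0$. Therefore
\[
\xi_f\le6M/h+2I(V<EV/2).
\]
For type $0$, $V$ is constant. For type $i$, the number of visits of one route to $i$ has mean $v_{ji}$ and second moment $v_{ji}(2v_{ii}-1)$. Chebyshev's inequality then gives $P(V<EV/2)\le8\vmax/(\vmin L)\le8\gamma\vmax/\vmin$. Altogether,
\[
E\xi_f\le\frac{112\gamma\vmax}{\eps\vmin}=\frac1{2(d+1)^2}.
\]
Since $\xi=\max_f\xi_f$, the lemma follows.
\end{proof}

Consider the walk $S_n=\sum_{k\le n}(\xi(\omega_k)-1)$. Its steps are at least $-1$ and its drift is at most $-1/2$. For $t\le0$, let $b=b_j(t)$ be the index of the block containing the last customer of stream $j$ to arrive by time $t$. Set
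\begin{equation}\label{eq:H}
H_j(t)=h\Big(\max_{n\ge b}S_n-S_{b-1}+4\Big)>0,\qquad H(t)=1+2\sum_{j\in J}H_j(t).
\end{equation}

\begin{lem}\label{lem:H}
For all $t'\le t\le0$, the list $\cC(t',t]$ is $H(t)$-regular at $t$.
\end{lem}

\begin{proof}
Write the words of stream $j$ chronologically, and take a run of letters which starts in block $n\ge b$ and ends in block $b$. Apply the second bound of \eqref{eq:xi} to the blocks at its ends, and the first bound to the blocks in between. Every score then sums to at most $h(S_n-S_{b-1}+4)\le H_j(t)$ over the run.

Among the last $x$ tickets of station $i$, those issued by stream $j$ are exactly the letters of type $i$ in such a run, unless there are none. Summing over $j$ gives the first two inequalities of \eqref{eq:reg}.

If stream $j$ has $n\geq1$ arrivals in $[t-s,t]$, the score of type $0$ gives $(n-1)(1-\eps)-\lambda_js\le H_j(t)$. Since $1/(1-\eps)\le1+2\eps\le2$, the third inequality follows.
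\end{proof}

\subsection{Sampling a $\rho$-Coin and a $\xi$-Biased Block}\label{sec:coin}

The number $\rho$ is not known to the simulator. We use two results of Nacu and Peres \cite[Theorem 1 and Proposition 12]{NP}.
\begin{itemize}
\item There is an algorithm which, from independent coins of unknown bias $u\in[0,1/4]$, produces a coin of bias $2u$. The number of tosses it uses has an exponential moment.
\item A sum of i.i.d.\ nonnegative variables with an exponential moment, over a random number of terms with an exponential moment, has an exponential moment. The number of terms may depend on the summands.
\end{itemize}

\begin{lem}\label{lem:coin}
Under Assumptions 1 and 2, one can toss a coin of bias $\rho$. If $\rho>0$, one can also sample from $\xi(\omega)\nu(d\omega)/\rho$. Both costs have an exponential moment.
\end{lem}

\begin{proof}
Let $w(\omega)$ be the sum of $1+\mu_i\sigma$ over the tickets in $\omega$, where $i$ is the station of the ticket. Every score sums to at most $w$ over any run, and $w\ge L\ge8h$. Hence
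\begin{equation}\label{eq:w}
\xi\le w/h+2\le2w/h .
\end{equation}
Let $m_i=\sum_kv_{ik}=1+\sum_kQ_{ik}m_k$ be the mean length of a route from $i$. Then $Ew=2Lm_j$.

We first sample from $w\,d\nu/(2Lm_j)$. Start a route at $j$. When it is at $i$, move to $k$ with probability $Q_{ik}m_k/m_i$. With the remaining probability $1/m_i$, mark the current visit and complete the route according to $Q$. A given route with a given marked visit then has probability $1/m_j$ times the ordinary probability of that route.

With probability $1/2$, draw the service time of the marked visit from the size-biased law. Draw all other times from their ordinary laws. Insert the resulting word at a uniform position among $L-1$ ordinary words. The block obtained has density $w/(2Lm_j)$ with respect to $\nu$. Its cost has an exponential moment, because route lengths do.

Let $a$ be a power of $2$ with $a\ge4Lm_j/h$. Accept the block with probability $2Lm_j\xi/(aw)$, which is at most $1$ by \eqref{eq:w}. Acceptance has probability $\rho/a$, and an accepted block has law $\xi\,d\nu/\rho$. Repeating until acceptance therefore gives the second sampler.

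For the coin, apply the doubling algorithm $\log_2a$ times in succession, starting from the acceptance indicators. By Lemma \ref{lem:rho}, every bias which is doubled is at most $1/4$.
\end{proof}

\subsection{Sampling the Walk Jointly with Its Future Maxima}

Call $n\ge0$ a \emph{cut} if $S_k<S_n$ for all $k>n$. If $c\ge b$ is a cut, then the maximum in \eqref{eq:H} is attained in $[b,c]$. It is therefore enough to generate the blocks from one cut to the next.

Let $\bar\nu$ be the measure on finite strings of blocks which equals $\nu^{\otimes n}$ on strings of length $n$. The partial sums of a string are those of its increments $\xi-1$. A string is a \emph{$k$-descent} if its total is $-k$ and all its nonempty partial sums are negative. The only $0$-descent is the empty string.

A string is a $k$-descent exactly when the partial sums of the reversed string reach $-k$ for the first time at its end. The walk has negative drift and cannot skip a level downwards, so it hits $-k$ almost surely. Hence $\bar\nu$ restricted to the $k$-descents is a probability measure. To sample from it, draw blocks from $\nu$ until the sum reaches $-k$, and reverse their order.

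A \emph{ladder piece} is a $k$-descent, for some $k\ge0$, followed by one block with $\xi>k$. Equivalently, it is a string whose last partial sum is the first nonempty one to be nonnegative. The ladder pieces have $\bar\nu$-mass $\sum_{k\ge0}\nu(\xi>k)=\rho$.

\begin{algorithm}\label{alg:walk}
Start with the empty string.

\emph{Step 1.} Toss a coin of bias $\rho$. On tails, go to Step 2. On heads, draw $\omega$ from $\xi\,d\nu/\rho$ and draw $k$ uniformly from $\{0,\dots,\xi(\omega)-1\}$. Append a $k$-descent, then append $\omega$, and repeat Step 1.

\emph{Step 2.} Append independent $1$-descents, one at a time, as they are needed.
\end{algorithm}

\begin{prop}\label{prop:walk}
The infinite sequence defined by Algorithm \ref{alg:walk} is i.i.d.\ with law $\nu$. Its cuts are the end of Step 1 and the ends of the descents appended in Step 2.
\end{prop}

\begin{proof}
Let $\Sigma_r$ be the set of strings made of any number of ladder pieces followed by $r$ $1$-descents. Take an i.i.d.\ sequence, and let $c_0<c_1<\cdots$ be its cuts. The cut $c_0$ is the last time at which $S$ is maximal, so the first $c_0$ blocks split uniquely into ladder pieces. The cut $c_{l+1}$ is the last visit to the level $S_{c_l}-1$, so the blocks between consecutive cuts form a $1$-descent.

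Conversely, suppose that $(\omega_1,\dots,\omega_n)\in\Sigma_r$ and that $n$ is a cut. Then the cuts up to $n$ are exactly the end of the ladder part and the ends of the $r$ descents. Thus the decomposition of a string in $\Sigma_r$ is unique, and
\[
\{c_r=n\}=\{(\omega_1,\dots,\omega_n)\in\Sigma_r\}\cap\{n\text{ is a cut}\}.
\]
The last event is independent of $\omega_1,\dots,\omega_n$, and its probability does not depend on $n$. So the law of $(\omega_1,\dots,\omega_{c_r})$ is a constant multiple of $\bar\nu$ restricted to $\Sigma_r$.

In the algorithm, a round of Step 1 which shows heads produces a ladder piece with sub-probability law $\bar\nu$. So the output after $r$ descents of Step 2 has law $(1-\rho)\bar\nu$ restricted to $\Sigma_r$. Two proportional probability measures are equal. Letting $r\to\infty$ completes the proof.
\end{proof}

Step 2 of the Main Procedure is now executed as follows. For each stream, complete Step 1 of Algorithm \ref{alg:walk} on the first call. Then append $1$-descents until the string contains a customer who arrived by time $-T$. The string ends at a cut, so $H(-T)$ can be computed from \eqref{eq:H}. By Lemma \ref{lem:H}, it has the required property.

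\section{Lower Bounds}\label{sec:lower}

This section uses part i) of Theorem \ref{thm:main}, whose proof does not depend on it. Routing decisions are i.i.d.\ at each station and independent of the past. Here we may therefore let every customer draw its own route in advance and follow it, without changing the law of $X$.

Fix $i$ with $\phi_i>0$, fix $q\in(0,1)$, and put
\[
\theta=\sum_{j\in J}\lambda_jP(\text{a route from $j$ visits $i$})>0.
\]
Let $\cB_n$ be the set of states in which
\begin{itemize}
\item station $i$ is busy, with elapsed service time in $(n-1,n]$;
\item $\big||Y|-\theta n\big|\le q\theta n/4$;
\item all elapsed interarrival times are at most $\sqrt n$.
\end{itemize}
The sets $\cB_n$ are disjoint. Let $\Gamma_n$ be the number of customers arriving in $(1,n]$ whose route visits $i$.

\begin{lem}\label{lem:long}
There is $c>0$ such that $\pi(\cB_n)\ge cP(\sigma_i>n)$ for all large $n$.
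\end{lem}

\begin{proof}
Let $X(0)\sim\pi$. Let $s$ be the first positive time at which a service starts at $i$, and let $\sigma$ be the length of that service. We have $P(s<1)>0$, since otherwise, by stationarity, no service would ever start at $i$. Let $\tilde Y$ be the queue-length process when this service is made infinite. Then $\sigma$ is independent of $s$, $\tilde Y$ and the streams, and $Y(n)=\tilde Y(n)$ on $\{\sigma>n\}$.

On $\{s<1\}$, the stations other than $i$ evolve from time $1$ as a GJN in which a move to $i$ counts as an exit. Its flows are at most $\phi$, so it is stable. Its population is tight by Theorem \ref{thm:main} i), or trivially if it has no external arrivals. Also, on $\{s<1\}$,
\[
\Gamma_n\le|\tilde Y(n)|\le|\tilde Y(1)|+\Gamma_n+\sum_{k\ne i}\tilde Y_k(n).
\]
Since $\Gamma_n/n\to\theta$, we get $|\tilde Y(n)|/n\to\theta$ in probability on this event. The elapsed interarrival times are tight. Hence $P(X(n)\in\cB_n)\ge(P(s<1)-o(1))P(\sigma>n)$.
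\end{proof}

\begin{proof}[Proof of the ``only if'' statements in Theorem \ref{thm:main}]
The output of the Main Procedure satisfies $|Y|\le N$. So for large integers $x$,
\[
P(N\ge\theta x/2)\ge\sum_{n\ge x}\pi(\cB_n)\ge c\sum_{n\ge x}P(\sigma_i>n).
\]
Multiply by $x^{p-1}$, or by $e^{\delta'x}$ with $\delta'$ small, and sum over $x$.
\end{proof}

The next proof perturbs the input in a way which a short run is not certain to notice. It is in the spirit of the impossibility arguments in \cite{AGT,KO}.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
i) For $y\ge2$, let $\Delta_j^y$ be the law on $\{1/(2\lambda_j),\,y/\lambda_j\}$ with mean $1/\lambda_j$. Put
\[
F_j^y=(1-q)F_j+q\Delta_j^y .
\]
Choose $q$ so small that \eqref{eq:K} holds for all the $F_j^y$. This is possible because its left side increases by at most $q$. The perturbed network has the same data $(\lambda,\mu,Q,K)$. Let $\pi^y$ be its steady-state distribution.

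The means are unchanged, so $(F_j^y)^*=(1-q)F_j^*+q(\Delta_j^y)^*$. Each call to a perturbed sampler can thus be answered by the unperturbed one with probability $1-q$, independently of everything else. Let $X$ and $N$ be the output and the cost of the algorithm on the unperturbed network. Exactness gives, for every measurable set $\cB$ of states,
\begin{equation}\label{eq:perturb}
\pi^y(\cB)\ge E[(1-q)^N;X\in\cB].
\end{equation}

We now bound $\pi^y(\cB_n)$ from above. Run the perturbed network in steady state from time $0$, and extend its streams, with their routes, to negative times. If the state at time $n$ lies in $\cB_n$, then station $i$ has completed no service in $(1,n]$. Hence $\Gamma_n\le|Y(n)|\le(1+q/4)\theta n$. With $k_j=\lceil(1+q/2)\lambda_jn\rceil$, one of the following must then occur.
\begin{itemize}
\item For some $j$, the last $k_j$ interarrival intervals of stream $j$ completed by time $n$ have total length at least $n-\sqrt n-1$.
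\item Among the last $k_j$ customers of the streams $j\in J$, at most $(1+q/4)\theta n$ in all have a route which visits $i$.
\end{itemize}

The second event concerns a sum of independent indicators with mean at least $(1+q/2)\theta n$. Its probability is exponentially small in $n$ and does not depend on $y$.

For the first event, let $y\to\infty$. Then $F_j^y$ converges in total variation to a law with mean $(1-q/2)/\lambda_j$ and an exponential moment. Under that law, $k_j$ intervals have mean total length $(1-q^2/4)n+O(1)$. Chernoff's bound now gives
\[
\limsup_{y\to\infty}\pi^y(\cB_n)\le Ce^{-c_1n}\qquad\text{for some }C,c_1>0.
\]

By \eqref{eq:perturb}, we get $P(X\in\cB_n,\,N\le c_2n)\le Ce^{-c_1n/2}$ for a small $c_2>0$. Therefore
\[
P(N>c_2x)\ge\sum_{n\ge x}\big(\pi(\cB_n)-Ce^{-c_1n/2}\big),
\]
and Lemma \ref{lem:long} completes the proof.

ii) Take $d=1$, $Q=0$, $\sigma\equiv1$ and $U\equiv3/2$. Perturb as above, but with $q=1/2$ and with $\Delta^y$ the law on $\{1/4,y\}$ with mean $3/2$. Let $\cB$ be the set of states with $Y\le1$ and elapsed interarrival time at most $3/2$. Then $\pi(\cB)=1$. An algorithm as in the statement would satisfy \eqref{eq:perturb}, and so $\pi^y(\cB)\ge E2^{-N}>0$ for all $y$.

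On the other hand, if the two-sided stationary perturbed queue is in $\cB$, then at least $k$ of its last $k+1$ arrivals have been served. So the last $k$ completed interarrival intervals have total length at least $k-3/2$. As $y\to\infty$, their common law converges in total variation to one with mean $7/8$. Letting $y\to\infty$ and then $k\to\infty$ shows that $\pi^y(\cB)\to0$, a contradiction.
\end{proof}

\section{Appendix: Remaining Proofs}

\subsection{Proof of Theorem \ref{thm:comp}}

Write \eqref{eq:rec} as $D=\Phi(D)$, where $\Phi=\Phi^{\cC,z}$ acts on real vectors indexed by the tickets.

\begin{lem}\label{lem:subsuper}
If $u\le\Phi(u)$ and $u'\ge\Phi(u')$, then $u\le u'$.
\end{lem}

\begin{proof}
Suppose not. Among the tickets with $u'<u$, choose $(i,k)$ with the smallest value of $u'$. Put $t=u_i'(k)-\sigma_i(k)<u_i'(k)$. By minimality, every ticket with $u'\le t$ also has $u\le t$. The three terms of the maximum in \eqref{eq:rec} are at most $t$ when computed from $u'$, and hence also when computed from $u$. So $u_i(k)\le t+\sigma_i(k)=u_i'(k)$, a contradiction.
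\end{proof}

\emph{Part i)} follows from the lemma, since $\Phi^{\cC,z}$ is nondecreasing in $z$.

\emph{Part ii).} Call the tickets of $\cC'$ old and those of $\cC''$ new, and let $n_i'$ be the number of old tickets of $i$. Removing elements from a multiset cannot decrease its $k$-th smallest element. So the restriction $u$ of $D^{\cC,z_0}$ to the old tickets satisfies $u\le\Phi^{\cC',z_0}(u)$. By Lemma \ref{lem:subsuper}, $u\le D^{\cC',z_0}\le z$.

The arrival times at $i$ in $\cN(\cC,z_0)$ now split into two parts. The old part consists of the $n_i'$ times which come from $\cC'$ and its tickets, and all of these are at most $z$. Let $A''_i(k)$ be the $k$-th smallest element of the other part. Then
\[
A_i''(k)\le A_i(n_i'+k)\le z\vee A_i''(k).
\]
We also have $z_0\le z$ and $D_i(n_i')\le z$. Hence the restriction $u''$ of $D^{\cC,z_0}$ to the new tickets satisfies
\[
\Phi^{\cC'',-\infty}(u'')\le u''\le\Phi^{\cC'',z}(u'').
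\]
Two applications of Lemma \ref{lem:subsuper} give the claim.

\emph{Part iii).} Translate time so that $\cC$ is $H$-regular at $0$. Let $x_i(t)$ be the number of tickets of $i$ which are unfinished at time $t$ in $\cN(\cC)$. Define
\[
B=\sup_{t\le0}\max_i\big(x_i(t)/\mu_i^0-|t|\big)\in[0,\infty).
\]
Fix $t\le0$ and $i$ with $x_i(t)\ge1$. If $i$ is busy at $t$, let $s$ be the start of the current busy period and put $x=x_i(s-)$. Otherwise put $s=t$ and $x=x_i(t)$.

In both cases $x$ is evaluated at a moment when station $i$ is empty. So $x$ is the number of arrivals at $i$ still to come. These are external arrivals in $[s,0]$ or are due to unfinished tickets pointing to $i$. Station $j$ has at most $\mu_j^0(|s|+B)$ unfinished tickets at that moment, and they are its last ones. By \eqref{eq:reg},
\[
x\le c_i(|s|+B)+(d+1)H .
\]

The server works throughout $[s,t]$, so $W_i(x_i(t)-1)\le W_i(x)-(t-s)$. Using \eqref{eq:reg}, then \eqref{eq:eps} and $\mu_i^0\le\mu_i$, we obtain
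\begin{align*}
(1-\eps)(x_i(t)-1)&\le(1+\eps)x+2H-\mu_i(|s|-|t|)\\
&\le(1-\eps)^2\mu_i^0(|t|+B)+\big((1+\eps)(d+1)+2\big)H .
\end{align*}
Since $\eps\le1/2$ and $H\ge1$, this gives
\[
x_i(t)\le(1-\eps)\mu_i^0(|t|+B)+(3d+8)H,
\]
which also holds when $x_i(t)=0$. Taking the supremum yields $B\le(3d+8)H/(\eps\min_i\mu_i^0)$.

The work left on all tickets at time $0$ is therefore at most
\[
\sum_iW_i(x_i(0))\le\sum_i\frac{2\mu_i^0B+H}{\mu_i}\le\kappa H.
\]
There are no external arrivals after time $0$, and every ticket is used. So from time $0$ some server is always busy until the last ticket is finished. Hence $\tau(\cC)\le\kappa H$.\qed

\subsection{Coalescence of the Prompt and Delayed Systems}\label{sec:forward}

To treat the three parts of Theorem \ref{thm:main} together, fix one row of the following table. It defines two classes of nonnegative random variables.
\begin{center}
\begin{tabular}{l|l|l}
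 & \emph{admissible} & \emph{moderate}\\\hline
part i) & finite mean & almost surely finite\\
part ii) & finite $(p+1)$-th moment & finite $p$-th moment\\
part iii) & an exponential moment & an exponential moment
\end{tabular}
\end{center}
Both classes are closed under sums and constant multiples. We assume that $\sigma_i$ is admissible whenever $\phi_i>0$.

Suppose that a collection of itineraries has a number of tickets with an exponential moment, and that the service times are independent given the routes. Then the sum of $1+\mu_i\sigma$ over these tickets is admissible. To see this, condition on the routes and use Minkowski's inequality or the product of the moment generating functions. In particular, $\xi$ is admissible by \eqref{eq:w}.

\begin{lem}\label{lem:lln}
Let $\zeta_1,\zeta_2,\dots$ be i.i.d.\ and admissible, and let $\eta>0$. There is a moderate $\Lambda$ such that $|\zeta_1+\dots+\zeta_n-nE\zeta_1|\le\eta n+\Lambda$ for all $n\ge0$.
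\end{lem}

\begin{proof}
Let $\Lambda_0$ be the last $n$ at which the deviation exceeds $\eta n$, or $0$ if there is none. It is moderate. In the first row this is the strong law, and in the third it follows from Chernoff's bound. In the second it is the theorem of Baum and Katz \cite{BK}: if $p>0$ and $E\zeta_1^{p+1}<\infty$, then
\[
\sum_nn^{p-1}P\Big(\sup_{k\ge n}\Big|\frac{\zeta_1+\dots+\zeta_k}{k}-E\zeta_1\Big|>\eta\Big)<\infty .
\]
The partial sums are nondecreasing, so $\Lambda=(E\zeta_1+\eta)(\Lambda_0+1)$ works.
\end{proof}

The next lemma takes the place of the unbounded support assumption.

\begin{lem}\label{lem:renov}
For each $\ell>0$ there are an integer $k_0\geq1$ and $p_0\in(0,1)$ with the following property. Whatever the times of the first arrivals after $0$, the systems $\cN(\cC(0,k_0\ell])$ and $\cN(\cC(0,k_0\ell],\ell)$ agree at $k_0\ell$ with probability at least $p_0$.
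\end{lem}

\begin{proof}
Put flow $\lambda_j$ on an arc from a source to $j$. Put flow $\phi_iQ_{ik}$ on the arc from $i$ to $k$, where $k=0$ is a sink. Flow is conserved at every station. Subtract flow around directed cycles until no cycle is left, and decompose the remainder into paths.

This gives finitely many routes $R$, each of positive probability, with weights $\alpha_R>0$ such that
\[
\sum_{R\text{ starts at }j}\alpha_R=\lambda_j,\qquad\sum_{R\text{ visits }i}\alpha_R\le\phi_i .
\]
After renumbering the stations, all these routes are strictly increasing.

For each $j\in J$, fix a sequence of the routes starting at $j$ in which each $R$ appears at most $n\alpha_R/\lambda_j+1$ times among the first $n$ terms. Such a sequence is obtained by always choosing a route whose count does not exceed its share.

Choose $\eta>0$ with $\beta=(1+\eta)\max_i\phi_i/\mu_i<1$. By the strong law there is $C_0$ such that, with probability at least $1/2$, every stream $j$ has at most $(1+\eta)\lambda_jt+C_0$ arrivals in $(0,t]$ for all $t$. The constant $C_0$ does not depend on the first arrival times.

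Suppose that this happens. Suppose also that the customers follow the fixed sequences of routes and that none of their service times exceeds its mean. Then the customers arriving in $(0,t]$ issue work at most $\beta t+C_1$ to each station, for a constant $C_1$. Set $t_0=\ell$, and choose $t_1,\dots,t_d$ and $k_0$ with
\[
t_i-t_{i-1}>\beta t_i+C_1,\qquad k_0\ell\ge t_d .
\]
Up to time $k_0\ell$, our suppositions constrain a bounded number of itineraries, and these are independent of the arrival times. So the suppositions hold up to that time with probability at least some $p_0>0$.

On this event we show, by induction on $i$, that the numbers $D_i(k)\vee t_i$ are the same in both systems. Only tickets of stations below $i$ point to $i$. By the induction hypothesis, the counting process of arrivals at $i$ is thus the same in both systems on $[t_{i-1},\infty)$.

In the delayed system, server $i$ is open on $[t_{i-1},t_i]$ and can perform at most $\beta t_i+C_1$ work by time $t_i$. So station $i$ is empty at some $s\in[t_{i-1},t_i]$. By Theorem \ref{thm:comp} i), it is empty at $s$ in the prompt system too. From then on, the two copies of the station have the same arrivals and the same tickets. This completes the induction.
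\end{proof}

\begin{prop}\label{prop:forward}
Let the streams be independent and stationary. There are $\delta\in(0,1)$, $C<\infty$ and a moderate $\Lambda$ such that, for all $t>0$,
\[
P\big(\cN(\cC(0,t])\text{ and }\cN(\cC(0,t],\delta t)\text{ do not agree at }t\big)\le P(\Lambda>t)+Ce^{-t/C}.
\]
\end{prop}

\begin{proof}
Divide time into cells $((b-1)\ell,b\ell]$, $b\ge1$, where $\ell$ will be chosen large. Give each cell and each stream its own independent supply of i.i.d.\ itineraries and interarrival times. The customers arriving in a cell take, in order, their itineraries and the interarrival times which \emph{follow} them from the supply of that cell. This constructs the input with the correct law. Let $\mathcal F_b$ be generated by the initial clocks and the supplies of the first $b$ cells.

\emph{Step 1: the work of one cell.} Fix a cell $b$. Let $\bar n_j$ be the least $n$ such that the first $n$ interarrival times in its $j$-th supply add up to at least $\ell$. Stream $j$ has at most $\bar n_j$ arrivals in the cell. Put
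\[
\hat H=1+\sum_{j\in J}\Big((\bar n_j-\lambda_j\ell)^++2\sum_fM_f(\bar n_j)\Big),\qquad
\chi_b=\frac{\ell}{1+2\eps}+\kappa\hat H .
\]
Here $f$ ranges over the ticket scores of stream $j$, and $M_f$ is computed from the supplied itineraries as in Lemma \ref{lem:rho}.

If all the customers of the cell are made to arrive at time $-\ell/(1+2\eps)$, their list is $\hat H$-regular at $0$. By Theorem \ref{thm:comp} iii), an empty network which receives them all at once clears them within time $\chi_b$.

The $\chi_b$ are i.i.d. They are admissible, because $\bar n_j$ has an exponential moment and $M_f$ is at most the sum of $1+\mu_i\sigma$ over the tickets concerned.

We claim that $E\hat H=o(\ell)$. Elementary renewal theory gives $\bar n_j/\ell\to\lambda_j$ in $L^1$. Moreover, $\bar n_j$ is independent of the itineraries, and \eqref{eq:doob} holds with an arbitrarily small number in place of $\gamma$ if $K$ is enlarged. This proves the claim. We may therefore fix $\ell$ and $\delta>0$ with $E\chi_1=(1-4\delta)\ell$.

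\emph{Step 2: a single-server majorant.} Put $Z_0=\delta t$ and $Z_b=(Z_{b-1}-\ell)^++\chi_b$. We claim that
\begin{equation}\label{eq:major}
\tau(\cC(0,b\ell])\le\tau(\cC(0,b\ell],\delta t)\le b\ell+Z_b .
\end{equation}
The first inequality is Theorem \ref{thm:comp} i). For the second, argue by induction. Apply Theorem \ref{thm:comp} ii) with $\cC''$ the customers of cell $b$ and with $z=b\ell+(Z_{b-1}-\ell)^+$. These customers have all arrived by time $z$, so $\tau(\cC'',z)\le z+\chi_b$ by Step 1.

Call $b$ \emph{good} if $Z_b\le\ell$. We may assume that $n=\lfloor t/\ell\rfloor\ge1$, so that $Z_0\le2\delta\ell n$. Summing the recursion gives
\[
0\le Z_n\le Z_0+\sum_{b=1}^n\chi_b-\ell n+\ell\,\#\{0\le b<n:b\text{ is good}\}.
\]
Hence at least $\delta n$ indices below $n$ are good, unless $\sum_{b\le n}\chi_b>(1-3\delta)\ell n$. By Lemma \ref{lem:lln}, this exception has probability at most $P(\Lambda>t)$ for a moderate $\Lambda$ which does not depend on $t$.

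\emph{Step 3: repeated trials.} Let $b_1$ be the first good index, and let $b_{r+1}$ be the first good index which is at least $b_r+k_0$. These are stopping times for $(\mathcal F_b)$. Say that trial $r$ succeeds if the agreement in Lemma \ref{lem:renov} holds for the input after time $b_r\ell$. This event is $\mathcal F_{b_r+k_0}$-measurable, and its conditional probability given $\mathcal F_{b_r}$ is at least $p_0$.

Suppose that a trial succeeds at an index $b\le n-k_0$. Agreement persists, so $\cN(\cC(b\ell,t])$ and $\cN(\cC(b\ell,t],(b+1)\ell)$ agree at $t$. Since $b$ is good, \eqref{eq:major} allows us to apply Theorem \ref{thm:comp} ii) with $z=(b+1)\ell$, both for $z_0=-\infty$ and for $z_0=\delta t$. So the two systems in the statement agree at $t$.

If $\delta n$ indices below $n$ are good, then at least $\delta n/k_0-1$ trials start by $n-k_0$. The probability that this many trials take place and all fail is at most $(1-p_0)^{\delta n/k_0-1}$.
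\end{proof}

\subsection{Analysis of the Main Procedure and Proof of Theorem \ref{thm:main}}

By Proposition \ref{prop:walk}, the procedure reveals a finite part of an infinite input, which consists of independent stationary streams with independent itineraries. All variables below are defined on this infinite input. The letters $\Lambda_1,\Lambda_2,\dots$ denote moderate variables which do not depend on $T$. Let $T_*$ be the value of $T$ at which the procedure stops.

\emph{The horizon $T_*$ is moderate.} If stream $j$ has $n$ arrivals in $(-T,0]$, its last $n-1$ completed interarrival times add up to less than $T$. Apply Lemma \ref{lem:lln} to the bounded variables $U_j\wedge1$. This gives, for all $T\ge1$,
\begin{equation}\label{eq:b}
b_j(-T)\le C_2T+\Lambda_1 .
\end{equation}
Next apply the lemma to the $\xi(\omega_k)$, with $\eta\le1/4$. For all $n\ge b\geq1$,
\[
S_n-S_{b-1}\le-(1-\rho)(n-b+1)+\eta(n+b-1)+\Lambda_2\le2\eta b+\Lambda_2 .
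\]
The constant $C_2$ does not depend on $\eta$. Taking $\eta$ small, we obtain from \eqref{eq:H} that
\[
\kappa H(-T)\le\delta T/2+\Lambda_3\qquad\text{for all }T\ge1,
\]
where $\delta$ is the constant of Proposition \ref{prop:forward}.

By Theorem \ref{thm:comp} i), agreement with delay $\delta T$ implies agreement with any smaller delay. Since the input is stationary, for every $T=2^k$ we have
\[
P(T_*>T)\le P(\Lambda_3>\delta T/2)+P(\Lambda>T)+Ce^{-T/C}.
\]
Thus $T_*$ is moderate. In particular, it is almost surely finite.

\emph{The cost is moderate.} Step 1 of Algorithm \ref{alg:walk} has a geometric number of rounds. By Lemma \ref{lem:coin}, the total cost of its coins and biased blocks has an exponential moment. Apart from the clocks and the choices of $k$, the remaining cost is at most two variables for each letter of the blocks generated.

For stream $j$, the number of blocks generated is the first cut $c\ge b$, where $b=b_j(-T_*)$. This cut is the last maximizer of $S$ on $[b,\infty)$. By Lemmas \ref{lem:rho} and \ref{lem:lln},
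\[
-b\le S_b\le S_c\le-c/4+\Lambda_4,
\]
and so $c\le4b+4\Lambda_4$. Now apply Lemma \ref{lem:lln} to the numbers of letters in the blocks, and use \eqref{eq:b}. This gives $N\le C_3T_*+\Lambda_5$, so $N$ is moderate. We have proved termination and the ``if'' statements of ii) and iii).

\emph{The output has the steady-state distribution.} Let $T'\ge T_*$. By Lemma \ref{lem:H} and Theorem \ref{thm:comp} iii), the opening time $z$ of the last iteration satisfies $z\ge\tau(\cC(-T',-T_*])$. By Theorem \ref{thm:comp} ii), the output is the state of $\cN(\cC(-T',0])$ at time $0$, together with the clocks.

Let $(P_t)$ be the transition semigroup of $X$, and let $\pi_0$ be the law of the empty network with independent stationary clocks. Lemma \ref{lem:tickets} gives
\[
\|\pi_0P_{T'}-\pi\|_{TV}\le P(T_*>T')\to0 .
\]
It follows that $\pi P_t=\lim_{T'\to\infty}\pi_0P_{T'+t}=\pi$.

\emph{Convergence and uniqueness.} Let $X(0)$ be any random state whose clocks are independent and stationary. Repeat the construction in the proof of Lemma \ref{lem:tickets}, with the list $\cC'$ of initial customers placed first and arriving at time $0$. The first ticket of each busy station carries its remaining service time. These tickets are all read by $\cC'$, so $\cC(0,t]$ has its usual law.

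Suppose that $\tau(\cC')\le\delta t$ and that the agreement in Proposition \ref{prop:forward} holds. By Theorem \ref{thm:comp} ii), $X(t)$ is then the state of the initially empty network. Since $\tau(\cC')<\infty$, this has probability tending to $1$. Hence the law of $X(t)$ tends to $\pi$ in total variation. In particular, $\pi$ is the only stationary distribution with independent clocks.

Finally, suppose that at most one $F_j$ is arithmetic, and start $X$ from any stationary distribution. Each clock has its unique stationary law at all times, and the clocks evolve independently given $X(0)$. By the renewal theorem \cite{Asm}, each non-arithmetic clock converges weakly to its stationary law from every starting point. So the joint law of the clocks converges to the product of its marginals. As it does not depend on time, it equals that product, and the stationary distribution is $\pi$.\qed

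\begin{thebibliography}{99}

\bibitem{Asm} S. Asmussen, \emph{Applied Probability and Queues}, 2nd ed., Springer, New York, 2003.

\bibitem{AGT} S. Asmussen, P. W. Glynn and H. Thorisson, Stationarity detection in the initial transient problem, \emph{ACM Trans. Model. Comput. Simul.} \textbf{2} (1992), 130--157.

\bibitem{BF94} F. Baccelli and S. Foss, Ergodicity of Jackson-type queueing networks, \emph{Queueing Syst.} \textbf{17} (1994), 5--72.

\bibitem{BF95} F. Baccelli and S. Foss, On the saturation rule for the stability of queues, \emph{J. Appl. Probab.} \textbf{32} (1995), 494--507.

\bibitem{BOAM} F. Baccelli, D. Olliaro, M. Ajmone Marsan and A. Marin, The multiserver-job stochastic recurrence equation for cloud computing performance evaluation, arXiv:2601.20653 (2026).

\bibitem{BK} L. E. Baum and M. Katz, Convergence rates in the law of large numbers, \emph{Trans. Amer. Math. Soc.} \textbf{120} (1965), 108--123.

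\bibitem{BC} J. Blanchet and X. Chen, Perfect sampling of generalized Jackson networks, \emph{Math. Oper. Res.} \textbf{44} (2019), 693--714; arXiv:1601.05499.

\bibitem{BDP} J. Blanchet, J. Dong and Y. Pei, Perfect sampling of GI/GI/$c$ queues, \emph{Queueing Syst.} \textbf{90} (2018); arXiv:1508.02262.

\bibitem{BPS} J. Blanchet, Y. Pei and K. Sigman, Exact sampling for some multi-dimensional queueing models with renewal input, \emph{Adv. in Appl. Probab.} \textbf{51} (2019); arXiv:1512.07284.

\bibitem{BW} J. Blanchet and A. Wallwater, Exact sampling of stationary and time-reversed queues, \emph{ACM Trans. Model. Comput. Simul.} \textbf{25} (2015), no.~4; arXiv:1403.8117.

\bibitem{Busic} A. Bu\v{s}i\'c, S. Durand, B. Gaujal and F. Perronnin, Perfect sampling of Jackson queueing networks, \emph{Queueing Syst.} \textbf{80} (2015), 223--260.

\bibitem{CTK} C.-S. Chang, J. A. Thomas and S.-H. Kiang, On the stability of open networks: a unified approach by stochastic dominance, \emph{Queueing Syst.} \textbf{15} (1994), 239--260.

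\bibitem{CK} S. B. Connor and W. S. Kendall, Perfect simulation of M/G/$c$ queues, \emph{Adv. in Appl. Probab.} \textbf{47} (2015); arXiv:1402.7248.

\bibitem{Foss} S. G. Foss, Ergodicity of queueing networks, \emph{Siberian Math. J.} \textbf{32} (1991), 690--705.

\bibitem{KO} M. S. Keane and G. L. O'Brien, A Bernoulli factory, \emph{ACM Trans. Model. Comput. Simul.} \textbf{4} (1994), 213--219.

\bibitem{KM} W. S. Kendall and J. M{\o}ller, Perfect simulation using dominating processes on ordered spaces, with application to locally stable point processes, \emph{Adv. in Appl. Probab.} \textbf{32} (2000), 844--865.

\bibitem{NP} \c{S}. Nacu and Y. Peres, Fast simulation of new coins from old, \emph{Ann. Appl. Probab.} \textbf{15} (2005), 93--115.

\bibitem{PW} J. G. Propp and D. B. Wilson, Exact sampling with coupled Markov chains and applications to statistical mechanics, \emph{Random Structures Algorithms} \textbf{9} (1996), 223--252.

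\end{thebibliography}
\end{document}
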